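# Even cycles and rational exponents in the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ex(Q_n, H) be the largest number of edges in an H-free subgraph of the n-dimensional hypercube. We prove that ex(Q_n, C_{4k+2}) = O(n^{1/2+1/k} 2^n) for every k ≥ 3. Hence the exponent of n in Erdős's even cycle problem for the hypercube tends to 1/2 as the cycle length grows. For lengths 2 mod 4, the best previous upper bound on the exponent tended to 2/3. We also determine the order of ex(Q_n, H) for theta graphs with many paths of a given even length, and we determine which rational numbers occur as exponents.

## 1. Introduction

Implicit constants may depend on the forbidden graph, but not on n. As usual, ex(n, F) is the largest number of edges in an F-free graph on n vertices.

### Even cycles

Erdős [9] raised the problem of estimating ex(Q_n, C_{2ℓ}). For ℓ = 2, 3, 5 it has order n2^n. The case ℓ = 3 is due to Chung [5], and the case ℓ = 5 to Grebennikov and Marciano [12].

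For every ℓ ≥ 2, a probabilistic construction of Conlon gives

$$\mathrm{ex}(Q_n,C_{2\ell})=\Omega\big(n^{\frac12+\frac1{4\ell-2}}\,2^n\big);\tag{1}$$

see the appendix of [1] for a proof. For lengths divisible by 4, Chung [5] (see also Conlon [6]) proved

$$\mathrm{ex}(Q_n,C_{4k})=O\big(n^{\frac12+\frac1{2k}}\,2^n\big)\qquad(k\ge2).\tag{2}$$

Along these lengths the exponent therefore tends to 1/2.

Lengths 2 mod 4 have been much less well understood, as Conlon [6, Section 3] points out. The best previous bounds of the form ex(Q_n, C_{4k+2}) = O(n^α 2^n), for k ≥ 3, are the following.

- Füredi and Özkahya [11] obtained α < 1 for every such k, with α = 6/7 for C₁₄.
- Axenovich [1] obtained α = 5/6 + 1/(6k−6).
- Tomon [14, Theorem 4.1] obtained α = 2/3 + O((log k)/k).

This left the limiting exponent anywhere between 1/2 and 2/3. We show that it is 1/2.

**Theorem 1.** *For every k ≥ 3,*

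$$\mathrm{ex}(Q_n,C_{4k+2})=O\big(n^{\frac12+\frac1{2\lceil k/2\rceil}}\,2^n\big).$$

The exponent is 3/4 for C₁₄ and C₁₈, and at most 2/3 from C₂₂ onwards. Together with (1) and (2), Theorem 1 shows that for all ℓ ≥ 6, of either parity,

$$\mathrm{ex}(Q_n,C_{2\ell})=n^{\frac12+\Theta(1/\ell)}\,2^n .$$

### Tight bounds and rational exponents

The theta graph θ_{ℓ,t} consists of t internally disjoint paths of length ℓ with the same two ends. Thus θ_{ℓ,2} = C_{2ℓ}. Conlon [6] suggested that (2) is tight. We prove the corresponding statement for theta graphs with many paths. Write F′ for the graph obtained from F by subdividing every edge once.

**Theorem 2.**

*(a) For every even ℓ ≥ 4 and all sufficiently large t, ex(Q_n, θ_{ℓ,t}) = Θ(n^{1/2+1/ℓ} 2^n).*

*(b) For every s ≥ 2 and all sufficiently large t, ex(Q_n, K′_{s,t}) = Θ(n^{1−1/(2s)} 2^n).*

*(c) Let α ∈ [0,1] be rational. There is a graph H with ex(Q_n, H) = Θ(n^α 2^n) if and only if α = 0 or α > 1/2.*

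The lower bounds are the new part of Theorem 2. To my knowledge, the order of ex(Q_n, H) had not been determined for any H for which it lies strictly between 2^n and n2^n. Part (c) uses the recent solution [7] of the rational exponents conjecture for ordinary graphs. No other result here depends on that work.

### The method

Our proofs have features in common with the *spindle* argument of Behague, Leader, Morrison and Williams [2]. They join two vertices of the cube by many paths and compare the length of the paths with the Hamming distance between the ends. Call a direction used by such a path *fresh* if the two ends agree in that coordinate. Their argument rests on two facts:

1. Paths can be kept apart by giving each its own fresh directions.
2. Only boundedly many paths of a given length use no fresh direction.

The first fact has a parallel in our proof of Theorem 1. Füredi and Özkahya [11] already sought a (4k+2)-cycle in the union of two cycles with lengths divisible by 4. The difficulty is to control how the two cycles overlap. We split the directions at random and obtain two paths between adjacent vertices with disjoint sets of fresh directions. Such paths are automatically internally disjoint. Related gluing results appear in [8] for ordinary graphs and in [15] for the cube.

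The second fact has a quantitative analogue in our proof of Theorem 2. A bound on the number of fresh directions, combined with the random algebraic method of Bukh and Conlon [4], gives a lower bound on the extremal number (Theorem 5).

**Notation.** The vertices of Q_n are the subsets of an n-element set Z of *directions*. We write + for symmetric difference and x + i for x + {i}. The edge joining x to x + i has direction i. An *embedding* is an injective graph homomorphism.

## 2. Proof of Theorem 1

The first lemma is essentially the 2-partite case of Conlon's theorem [6]. We include a short proof.

**Lemma 3.** *For every graph F with at least one edge,*

$$\mathrm{ex}(Q_n,F')\le\Big(1+\sqrt{2\,\mathrm{ex}(n,F)}\Big)2^{n-1}.$$

*Proof.* Let G be an F′-free spanning subgraph of Q_n with average degree d. For each vertex x, define a graph L_x on Z by joining i and j if x + i + j is adjacent in G to both x + i and x + j.

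A copy of F in L_x would give a copy of F′ in G, with branch vertices x + i and subdividing vertices x + i + j. So every L_x is F-free. Counting according to y = x + i + j and using convexity,

$$2^n\,\mathrm{ex}(n,F)\ge\sum_x e(L_x)=\sum_y\binom{\deg_G y}{2}\ge 2^n\,\frac{d(d-1)}2 .$$

Hence d ≤ 1 + √(2 ex(n,F)), and e(G) = d2^{n−1}. ∎

Since C_{4k} = C′_{2k}, the Bondy–Simonovits bound ex(n, C_{2k}) = O(n^{1+1/k}) [3] now gives (2).

**Lemma 4.** *Let H be a connected graph, let uv be an edge of H, and let s ≥ 2. Form H⁺ by adding a path of length 2s−1 from u to v whose internal vertices are new. Then*

$$\mathrm{ex}(Q_n,H^+)\le \mathrm{ex}(Q_n,C_{2s})+3s\cdot\mathrm{ex}(Q_n,H).$$

*Proof.* Let G ⊆ Q_n be H⁺-free, and let B be the set of edges of G that lie in a 2s-cycle of G. The remaining edges form a C_{2s}-free graph. It therefore suffices to show that |B| ≤ 3s·ex(Q_n, H).

For each e ∈ B, fix a 2s-cycle C(e) of G through e. Let i(e) be the direction of e, and let P(e) be the set of the other directions used by C(e). A cycle uses each direction an even number of times, so |P(e)| ≤ s−1.

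Choose U ⊆ Z by including each direction independently with probability 1/s. Put

$$B_U=\{e\in B:\ i(e)\in U\ \text{ and }\ P(e)\cap U=\varnothing\}.$$

Each e ∈ B belongs to B_U with probability at least (1/s)(1−1/s)^{s−1} ≥ 1/(3s). Fix U with |B_U| ≥ |B|/(3s). It remains to show that B_U contains no copy of H.

Suppose that it does, and let e = xy be the edge playing the role of uv. The copy is connected and uses only directions in U. So it lies in the subcube

$$\{x+w:\ w\subseteq U\}.$$

The cycle C(e) lies in the subcube

$$\{x+w:\ w\subseteq P(e)\cup\{i(e)\}\}.$$

Since P(e) ∩ U = ∅, these two subcubes share only x and y. Thus C(e) − e is a path of length 2s−1 in G that meets the copy of H only in its ends x and y. This gives a copy of H⁺ in G, a contradiction. ∎

*Proof of Theorem 1.* Let a = ⌈k/2⌉ and b = ⌊k/2⌋ + 1. Then b ≥ a ≥ 2 and a + b = k + 1. Apply Lemma 4 with H = C_{4b} and s = 2a. The graph H⁺ contains a cycle of length (4a−1) + (4b−1) = 4k+2. By (2),

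$$\mathrm{ex}(Q_n,C_{4k+2})\le \mathrm{ex}(Q_n,C_{4a})+6a\cdot\mathrm{ex}(Q_n,C_{4b})=O\big(n^{\frac12+\frac1{2a}}\,2^n\big).\qquad∎$$

## 3. A lower bound from fresh directions

A *rooted graph* is a pair (T, R) with ∅ ≠ R ⊊ V(T). Its *power* T^t consists of t copies of T that share the roots R and are otherwise disjoint.

Given an embedding of T in a hypercube, call a direction *fresh* if some edge of T uses it and the images of all roots agree in that coordinate.

**Theorem 5.** *Let (T, R) be a connected rooted graph with m edges, in which R is an independent set. Let f be a positive integer, and suppose that every embedding of T in a hypercube has at most f fresh directions. Then, for all sufficiently large t,*

$$\mathrm{ex}(Q_n,T^t)=\Omega\big(n^{1-f/m}\,2^n\big).$$

We use two algebraic facts.

**Interpolation.** Arbitrary values at no more than d+1 distinct points of 𝔽_q^k are attained by some polynomial of degree at most d. Indeed, a product of at most d affine functions can be chosen to vanish at all of the points except a specified one.

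**Dichotomy** (Bukh and Conlon [4, Lemma 2.7], a consequence of the Lang–Weil bound). For every M there is a constant c such that the following holds for all sufficiently large prime powers q. Let k ≤ M. Let each of W, D ⊆ 𝔽_q^k be the common zero set of at most M polynomials over 𝔽_q of degree at most M. Then either |W∖D| ≤ c or |W∖D| ≥ q/2.

*Proof of Theorem 5.* All constants in this proof depend only on m and f.

**Step 1: the random graph.** Let q be a large power of 2. Take Z = 𝔽_q^m as the set of directions, so that n = q^m.

For z ∈ Z, let ν(z) ∈ 𝔽_q^N list the values at z of all monomials of degree at most 2m. Here N depends only on m. By interpolation, the vectors ν(z) at any 2m distinct points are linearly independent. For a vertex x ⊆ Z, put

$$h(x)=\sum_{z\in x}\nu(z).$$

The characteristic is 2, so h(x+y) = h(x) + h(y). It follows that

$$h(x)\ne h(y)\quad\text{whenever}\quad 0<|x+y|\le 2m.\tag{3}$$

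Give each edge of Q_n the *label* (h(x), z) ∈ 𝔽_q^{N+m}, where x is its end of even size and z is its direction.

Set r = N + m² + f + 1. Choose polynomials g₁, …, g_f in N+m variables, of degree at most rm, independently and uniformly at random. Let G consist of the edges whose label is a common zero of g₁, …, g_f. By interpolation,

$$\text{any } k\le rm \text{ edges with distinct labels all lie in } G \text{ with probability } q^{-fk}.\tag{4}$$

**Step 2: templates.** A *template* consists of:

- a vertex x of Q_n;
- a set K ⊆ Z and an integer s ≥ 1 with |K| + s ≤ m;
- a set E of at most m edges of the cube on the ground set K ⊔ [s], where the elements of [s] are formal symbols.

The *support* of an edge of E is the set of symbols in [s] that belong to at least one of its ends. We require every edge of E to have non-empty support. For I ⊆ [s], let w(I) be the number of edges of E whose support is contained in I. Thus w(∅) = 0 and w([s]) = |E|.

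Call a tuple **z** = (z₁, …, z_s) *admissible* if its entries are distinct elements of Z∖K. Substituting z_i for each symbol i and then translating by x turns E into a set E(**z**) of |E| edges of Q_n. Let X be the number of admissible **z** with E(**z**) ⊆ E(G).

Call the template *critical* if f|E| ≥ ms and f·w(I) ≤ m|I| for every proper subset I of [s]. A critical template satisfies

$$f\big(|E|-w(I)\big)\ge m\big(s-|I|\big)\qquad\text{for all } I\subseteq[s].\tag{5}$$

**Claim.** *There is a positive integer c such that, with probability 1 − O(q^{−f−1}), every critical template has X ≤ c.*

To prove the claim, fix a critical template. We first bound the r-th moment of X.

Consider admissible tuples **z**¹, …, **z**^r. The union of the sets E(**z**^j) has at most rm edges, and all their ends are within Hamming distance m of x. By (3), distinct edges of this union have distinct labels.

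Let I_j be the set of indices i for which z_i^j occurs somewhere in **z**¹, …, **z**^{j−1}. Take an edge of E whose support is not contained in I_j. Its image in E(**z**^j) has an end that differs from x in a coordinate lying neither in K nor in an earlier tuple. So this image belongs to none of E(**z**¹), …, E(**z**^{j−1}). Hence the union has at least Σ_j (|E| − w(I_j)) edges.

For given I₁, …, I_r, the number of sequences of tuples is at most ∏_j (rm)^m q^{m(s−|I_j|)}. By (4) and (5),

$$\mathbb E X^r\le\sum_{I_1,\dots,I_r}\ \prod_{j=1}^r (rm)^m\,q^{\,m(s-|I_j|)-f(|E|-w(I_j))}\le(2rm)^{rm}.\tag{6}$$

Next we apply the dichotomy. Take an edge of E, and let y be its end with |x| + |y| even. For every admissible **z**, the label of the corresponding edge of E(**z**) has first component

$$h(x)+h(y\cap K)+\sum_{i\in y\cap[s]}\nu(z_i).\tag{7}$$

Its second component is either a fixed element of K or a fixed one of the variables z_i. So the label is a polynomial function of **z** ∈ 𝔽_q^{ms}, of degree at most 2m.

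It follows that X = |W∖D|, where W is the common zero set of at most fm polynomials of degree at most 2rm², and D is the set of inadmissible tuples. The set D is a union of at most m² affine subspaces. Taking products of their equations shows that D too is defined by boundedly many polynomials of bounded degree.

By the dichotomy, either X ≤ c or X ≥ q/2. Markov's inequality and (6) now give

$$\mathbb P(X>c)=\mathbb P(X\ge q/2)=O(q^{-r}).$$

Finally, (7) shows that X depends on x only through h(x) and the parity of |x|. There are O(q^{m²}) choices for (K, s, E). So the critical templates give only O(q^{N+m²}) different random variables X. A union bound proves the claim.

By (4), the expected number of edges of G is q^{−f} e(Q_n). Outcomes in which the conclusion of the claim fails contribute only O(q^{−f−1}) e(Q_n) to this expectation. For large q we can therefore fix G such that every critical template has X ≤ c and

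$$e(G)\ge\tfrac12\,q^{-f}e(Q_n)=\tfrac14\,n^{1-f/m}\,2^n.\tag{8}$$

**Step 3: G contains no T^t when t is a large constant.** Suppose that it does. We obtain embeddings φ₁, …, φ_t of T in G that agree on R. Their images are pairwise edge-disjoint, because R is independent.

Let x be the image of a fixed root, and let Δ_j be the set of directions used by φ_j. Then |Δ_j| ≤ m. Since T is connected, φ_j(u) + x ⊆ Δ_j for every vertex u of T.

By the Erdős–Rado sunflower lemma, we may pass to a subfamily in which all pairwise intersections of the sets Δ_j equal one set K. (Equal sets count as a sunflower with empty petals.) The size of this subfamily tends to infinity with t.

A coordinate in which two roots differ lies in every Δ_j, and hence in K. So each petal Δ_j∖K consists of fresh directions and has at most f elements.

List each petal as a tuple **z**^j. In every set φ_j(u) + x, replace z_i^j by the symbol i. This gives an embedding of T in the cube on K ⊔ [s], where s is the size of the petal. There are only boundedly many possibilities for s and for this embedding. So, if t is large enough in terms of m and c, some c+1 indices j give the same s and the same embedding. Let E be its set of m edges.

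For each of these indices, E(**z**^j) is the edge set of φ_j(T). These edge sets are pairwise disjoint, so every edge of E has non-empty support. In particular s ≥ 1, and (x, K, s, E) is a template. Since s ≤ f,

$$f\cdot w([s])=fm\ge ms.$$

Choose a minimal non-empty set J ⊆ [s] with f·w(J) ≥ m|J|. Keep only the symbols in J and the edges whose support is contained in J. By minimality, the resulting template is critical.

The petals are pairwise disjoint, so our c+1 tuples have distinct restrictions to J. Each restriction is counted by X for this critical template. Hence X ≥ c+1, contradicting the choice of G.

**Step 4: all dimensions.** Given any large n, let q be the largest power of 2 with n₀ := q^m ≤ n. Then n₀ > n/2^m. Partition the vertices of Q_n into 2^{n−n₀} subcubes of dimension n₀, and place a copy of G in each. The union is T^t-free because T^t is connected. By (8), it has Ω(n^{1−f/m} 2^n) edges. ∎

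## 4. Proof of Theorem 2

A subdivision can be embedded in the cube in many ways other than the one used in Lemma 3. The next lemma bounds the number of fresh directions in all of them.

**Lemma 6.** *Let (F, R) be a rooted graph and let A = V(F)∖R. Suppose that every non-empty S ⊆ A has at least two neighbours outside S. Then every embedding of (F′, R) in a hypercube has at most |A| fresh directions.*

*Proof.* Fix an embedding φ. For Y ⊆ V(F), let Δ(Y) be the set of coordinates in which the vertices of φ(Y) do not all agree. We grow Y from R to V(F), and show that |Δ(Y)| increases by at most the number of vertices added.

Suppose that R ⊆ Y ≠ V(F). A component of F − Y has two distinct neighbours u, v ∈ Y. So F contains a u–v path with k ≥ 1 internal vertices, all outside Y. Let Y* be Y together with these k vertices. The corresponding path in F′ has 2k+2 edges.

The vertices φ(u) and φ(v) are distinct and at even Hamming distance, so they differ in at least two coordinates. Hence at least two edges of the path have directions in Δ(Y).

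In a coordinate of Δ(Y*)∖Δ(Y), the ends of the path agree and some internal vertex differs from them. Each such coordinate is therefore used at least twice on the path. It follows that

$$2+2\,|\Delta(Y^*)\setminus\Delta(Y)|\le 2k+2 .$$

So |Δ(Y)| increases by at most k. Repeating this step gives |Δ(V(F))∖Δ(R)| ≤ |A|.

Every edge of F′ lies on a path of length two between distinct vertices of F. The images of these two vertices differ in both directions used by that path. So every direction used by φ lies in Δ(V(F)), and the fresh ones lie outside Δ(R). ∎

For S ⊆ V(F), let e_F(S) be the number of edges of F with at least one end in S. Given ρ > 1, call a rooted graph (F, R) *ρ-sharp* if

- (i) e_F(S) ≥ ρ|S| for every S ⊆ V(F)∖R, and
- (ii) ex(n, F^t) = O(n^{2−1/ρ}) for every fixed t ≥ 1.

**Proposition 7.** *If (F, R) is ρ-sharp, then for all sufficiently large t,*

$$\mathrm{ex}\big(Q_n,(F^t)'\big)=\Theta\big(n^{1-\frac1{2\rho}}\,2^n\big).$$

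*Proof.* The upper bound follows from (ii) and Lemma 3.

For the lower bound, we first show that every non-empty S ⊆ V(F)∖R has at least two neighbours outside S. Suppose that S has at most one. The edges meeting S then form a subgraph P of F with v(P) ≤ |S| + 1 and e(P) ≥ ρ|S| > 1. The standard deletion argument gives

$$\mathrm{ex}(n,F)\ge \mathrm{ex}(n,P)=\Omega\big(n^{2-\frac{v(P)-2}{e(P)-1}}\big).$$

Since ρ > 1,

$$\frac{v(P)-2}{e(P)-1}\le\frac{|S|-1}{\rho|S|-1}<\frac1\rho .$$

This contradicts (ii) with t = 1.

Now let A₀ be the vertex set of a component of F − R. Let F₀ be the graph formed by the edges meeting A₀, rooted at the neighbours of A₀ in R. Then F₀ is connected, its roots are independent, and it satisfies the hypothesis of Lemma 6.

So Theorem 5 applies to T = F₀′, with f = |A₀| and m = 2e_F(A₀). By (i), f/m ≤ 1/(2ρ). Since T^t is a subgraph of (F^t)′, the lower bound follows. ∎

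*Proof of Theorem 2.*

(a) Let k = ℓ/2, and let F be a path with k edges, rooted at its ends. Put ρ = k/(k−1). A non-empty set S of internal vertices meets at least |S| + 1 ≥ ρ|S| edges, so (i) holds. Faudree and Simonovits [10] proved that ex(n, θ_{k,t}) = O(n^{1+1/k}), which is (ii). Since (F^t)′ = θ_{ℓ,t}, Proposition 7 gives the result.

(b) Let F be a star with s leaves, rooted at its leaves, and put ρ = s. Condition (i) is immediate. Condition (ii) is the Kővári–Sós–Turán bound ex(n, K_{s,t}) = O(n^{2−1/s}) [13]. Apply Proposition 7.

(c) The rational exponents theorem, in its rooted form [7, Proposition 2.3 and Section 2.4], states that for every rational ρ > 1 there is a rooted bipartite graph satisfying (i) and (ii). Given a rational α ∈ (1/2, 1), take ρ = 1/(2−2α) and apply Proposition 7.

The exponent 0 is attained by the path with two edges. The exponent 1 is attained by C₄, since the union of alternate edge layers of Q_n is C₄-free.

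Conversely, if H is a forest, then H-free graphs have bounded average degree, so ex(Q_n, H) = O(2^n). If H contains an odd cycle, then Q_n itself is H-free. If H contains an even cycle, then (1) gives ex(Q_n, H) = Ω(n^{1/2+ε} 2^n) for some ε > 0. So no exponent in (0, 1/2] occurs. ∎

## 5. What remains open

Theorem 1 determines the limiting exponent for even cycles, and the rate of convergence up to a constant factor. The exact order of ex(Q_n, C_{2ℓ}) remains unknown for each individual ℓ ∉ {2, 3, 5}. In particular, our proof of Theorem 2(a) needs t to be large, so it does not decide whether (2) is tight.
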